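\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[A Weighted Mean and Near-Critical Asymptotics]
{A Weighted Circular Mean and Near-Critical Asymptotics for Maz'ya's Gradient--Hessian Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the near-critical asymptotic
for the best constant $C(p,\gamma)$ in Maz'ya's planar weighted
inequality between the gradient and the Hessian. The asymptotic was
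obtained by Shaimerdenov and Yessirkegenov and, with an error term,
by Das. We prove it in the uniform form
\[
\left|C(p,\gamma)^{1/p}-\frac1{\sqrt2\,|\gamma-\gamma_c|}\right|<5,
\qquad \gamma_c=1-\frac2p,
\]
for all $1\le p<\infty$ and all $\gamma\ne\gamma_c$. The proof averages
the gradient over circles, with weight $1/2$ on its radial component
and $3/2$ on its angular component, and applies the one-dimensional
Hardy inequality to this average.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maz'ya's problem and the critical weight}

For $1\le p<\infty$ and $\gamma\ne\gamma_c:=1-2/p$, Maz'ya
\cite[Problem~3.11]{Mazya} asked for the least constant in
\begin{equation}\label{eq:main}
\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x
\le C(p,\gamma)\int_{\R^2}|D^2\psi|^p|x|^{p\gamma}\dd x .
\end{equation}
Here $|D^2\psi|$ is the Frobenius norm, $\psi\in C_0^\infty(\R^2)$ is
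real-valued, and $\nabla\psi(0)=0$ is required if $\gamma<\gamma_c$.
For $p=2$ the answer is due to Costin and Maz'ya \cite{CM}. Near the
critical value $\gamma_c=0$, it reads
\begin{equation}\label{eq:p2}
C(2,\gamma)=\frac{1+(1-\gamma)^2}{\gamma^2\bigl(3+(1-\gamma)^2\bigr)},
\qquad |\gamma+1|\le\sqrt3,\quad\gamma\ne0 .
\end{equation}
See also \cite{HT} for the quadratic theory of curl-free fields.

\subsection{Related works}

Shaimerdenov and Yessirkegenov \cite[Theorem~3.1]{SY} proved that
\begin{equation}\label{eq:limit}
\lim_{\gamma\to\gamma_c}2^{p/2}|\gamma-\gamma_c|^p\,C(p,\gamma)=1,
\qquad 1\le p<\infty .
\end{equation}
They rescale the problem on a cylinder, mollify along its axis, and
compare the mollified fields with the solution of a constrained
minimization problem on the circle.

Das \cite[Theorem~1.1]{Das} proved \eqref{eq:limit} with the error
term $O_p(|\gamma-\gamma_c|)$. He reduces to functions supported in
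annuli and splits the potential into its first angular harmonics and a
remainder. He then estimates the remainder, and treats the first
harmonics by pairing the Hessian with a nonlinear dual field and
integrating by parts along the cylinder. Both proofs have steps that
need a separate argument at $p=1$.

We share with these papers the first-harmonic test functions, the
Poincar\'e inequality on circles, and the final appeal to a
one-dimensional Hardy inequality. The way we obtain the sharp factor
is also related to the work of Shafrir \cite{Sh} and Shafrir and
Spector \cite{SS}, who found best constants by applying the
Cauchy--Schwarz inequality to representation formulas with logarithmic
kernels. Remark~\ref{rem:origin} describes these connections.

\subsection{Main contributions}

The new ingredient is the choice of the quantity to which Hardy's
inequality is applied. We use a weighted mean $c(r)$ of $\nabla\psi$
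over the circle $|x|=r$. If $h(r)$ is the mean of $|D^2\psi|$ over
that circle, then
\begin{equation}\label{eq:intro-two}
|c'(r)|\le\frac{h(r)}{\sqrt2},
\qquad
|\nabla\psi(x)-c(r)|\le\frac{3\pi}2\,r\,h(r)\quad\text{for }|x|=r .
\end{equation}
These bounds hold on every circle, and they involve neither $p$ nor
$\gamma$. The first already has the sharp factor $1/\sqrt2$, with no
error term. As a result, we need no regularization, no decomposition
of $\psi$ into modes, no analysis of minimizing sequences, and no
separate case $p=1$.

We obtain \eqref{eq:limit} together with the error term of \cite{Das},
now with explicit constants. As a by-product, we get a version of the
rigidity theorem of \cite{SY} without mollification.

\subsection{Strategy and organization}

The upper bound for $C(p,\gamma)$ follows from \eqref{eq:intro-two},
Hardy's inequality and the triangle inequality. The lower bound comes
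from a linear function multiplied by a radial profile.
Section~\ref{sec:prelim} fixes the notation and states the three
auxiliary results, and Section~\ref{sec:results} states the theorems.
All proofs are in Section~\ref{sec:proofs}. The proof of
\eqref{eq:limit} uses no result from the papers cited above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $1\le p<\infty$ and $a:=\gamma-\gamma_c\ne0$. We call
$\psi\in C_0^\infty(\R^2;\R)$ \emph{admissible} if $a>0$, or if $a<0$
and $\nabla\psi(0)=0$. Write $x=re_r$, where
$e_r=(\cos\theta,\sin\theta)$, and put
$e_\theta=(-\sin\theta,\cos\theta)$. For a scalar, vector or matrix
field $F$, set
\[
\av{F}(r)=\frac1{2\pi}\int_0^{2\pi}F(re_r)\dd\theta,
\qquad
\|F\|_a=\left(\int_0^\infty\av{|F|^p}r^{pa-1}\dd r\right)^{1/p}.
\]
The value $\|F\|_a=\infty$ is allowed, and functions of $r$ are
regarded as radial fields. Jensen's inequality gives
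$\|\av{|F|}\|_a\le\|F\|_a$. Since $pa=p(\gamma-1)+2$, inequality
\eqref{eq:main} is the same as
\begin{equation}\label{eq:norm-form}
\|\nabla\psi\|_a\le C(p,\gamma)^{1/p}\,\|rD^2\psi\|_a .
\end{equation}

For a symmetric matrix $H$, we denote its entries in the polar frame by
\[
H_{rr}=e_r\cdot He_r,\qquad
H_{r\theta}=e_r\cdot He_\theta=e_\theta\cdot He_r,\qquad
H_{\theta\theta}=e_\theta\cdot He_\theta .
\]
Thus $|H|^2=H_{rr}^2+2H_{r\theta}^2+H_{\theta\theta}^2$.

\subsection{The one-dimensional Hardy inequality}

The first lemma is classical \cite[Theorem~330]{HLP}. We include its
short proof.

\begin{lemma}[Hardy's inequality]\label{lem:hardy}
Let $f\in C^1((0,\infty);\R^2)$. Assume that $f(r)\to0$ as
$r\to\infty$ if $a>0$, and as $r\to0$ if $a<0$. Then
\[
|a|\,\|f\|_a\le\|rf'\|_a .
\]
\end{lemma}

\subsection{The weighted circular mean}

For $\psi\in C_0^\infty(\R^2;\R)$, define
\begin{equation}\label{eq:c}
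c(r)=\av{M\nabla\psi}(r),
\qquad
M=\tfrac12\,e_r\otimes e_r+\tfrac32\,e_\theta\otimes e_\theta .
\end{equation}
Both $e_r\otimes e_r$ and $e_\theta\otimes e_\theta$ have mean $I/2$,
so $\av{M}=I$. Hence $c$ is a smooth curve in $\R^2$ with
$c(0)=\nabla\psi(0)$, and $c(r)=0$ for large $r$.

\begin{lemma}[Weighted mean]\label{lem:mean}
Put $H=D^2\psi$ and $h=\av{|H|}$. For every $r>0$,
\begin{equation}\label{eq:identity}
c'=\tfrac12\av{(H_{rr}+H_{\theta\theta})\,e_r+2H_{r\theta}\,e_\theta},
\end{equation}
and both bounds in \eqref{eq:intro-two} hold.
\end{lemma}

\subsection{First-harmonic test functions}

For $q\in\R^2$, let $S[q]$ be the symmetric matrix field with entries
\[
S[q]_{rr}=S[q]_{\theta\theta}=q\cdot e_r,
\qquad
S[q]_{r\theta}=q\cdot e_\theta .
\]
Its norm is $|S[q]|=\sqrt2\,|q|$ at every angle. This matrix is the
leading part of the Hessian of the test functions of
\cite[Proposition~2.5]{SY}, which we estimate by the triangle
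inequality.

\begin{prop}[Lower bound]\label{prop:test}
One has
\[
C(p,\gamma)^{1/p}\ge\frac{1-|a|}{\sqrt2\,|a|+a^2}.
\]
\end{prop}

\section{Main results}\label{sec:results}

\subsection{The near-critical asymptotic with a uniform error}

\begin{thm}[Near-critical asymptotics]\label{thm:main}
For every $1\le p<\infty$ and every $a=\gamma-1+2/p\ne0$,
\begin{equation}\label{eq:two-sided}
\frac1{\sqrt2\,|a|}-\frac54
\le C(p,\gamma)^{1/p}
\le\frac1{\sqrt2\,|a|}+\frac{3\pi}2 .
\end{equation}
Consequently, $2^{p/2}|a|^pC(p,\gamma)=1+O_p(|a|)$ as $a\to0$, and
\eqref{eq:limit} holds.
\end{thm}

\begin{rem}[Order of the error]
By \eqref{eq:p2}, the difference $C(2,\gamma)^{1/2}-1/(\sqrt2|\gamma|)$
tends to $\mp1/(4\sqrt2)$ as $\gamma\to0^\pm$. So the bounded errors in
\eqref{eq:two-sided} cannot be replaced by $o(1)$. The constants $5/4$
and $3\pi/2$ are not optimized.
\end{rem}

\begin{rem}[Choice of the weights]\label{rem:origin}
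One has $S[q]=rD^2\bigl((q\cdot x)\log r\bigr)$. The weights in
\eqref{eq:c} are chosen so that $|c'|\le h/\sqrt2$ becomes an equality
for the potential $(q\cdot x)\log r$. The same matrix underlies the
angular minimizer in \cite[Lemma~2.8]{SY} and the dual field in
\cite[Lemma~3.3]{Das}. What \eqref{eq:identity} adds is that the
pairing of the Hessian with this matrix is an exact derivative:
\[
q\cdot c'=\tfrac12\av{S[q]:D^2\psi}.
\]
Integration in $r$ gives
\[
q\cdot\nabla\psi(0)
=-\frac1{4\pi}\int_{\R^2}D^2\bigl((q\cdot x)\log|x|\bigr):D^2\psi\dd x .
\]
This is the classical representation through the biharmonic
fundamental solution, a formula of the kind exploited in \cite{Sh,SS}.
\end{rem}

\subsection{Rigidity without mollification}

The following by-product is not needed for Theorem~\ref{thm:main}.

\begin{thm}[Almost extremizers]\label{thm:rigidity}
Let $1<p<\infty$ and $0\ne a_n\to0$. Let $\psi_n$ be admissible for
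$a_n$, with weighted mean $c_n$, and suppose that
\[
\|\nabla\psi_n\|_{a_n}=1,
\qquad
|a_n|^{-1}\|rD^2\psi_n\|_{a_n}\longrightarrow\sqrt2 .
\]
Then
\[
\|\nabla\psi_n-c_n\|_{a_n}=O(|a_n|),
\qquad
\bigl\|a_n^{-1}rD^2\psi_n+S[c_n]\bigr\|_{a_n}\longrightarrow0 .
\]
\end{thm}

\begin{rem}[Comparison with the mollified statement]
We have $S[q]e_r=q$, and $S[q]e_\theta$ is the angular cell
$\mathcal Y[q]$ of \cite{SY}. The limiting structure is therefore the
one found in \cite[Theorem~3.3]{SY} for mollified derivatives. Here it
holds for the Hessian itself.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{The auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
Put $k=r|f'|$. Let $E=(1,\infty)$ if $a>0$, and $E=(0,1)$ if $a<0$.
Integrating $f'$ from the end at which $f$ vanishes gives
$|f(r)|\le\int_Ek(sr)\dd s/s$. Since
$\|k(s\,\cdot)\|_a=s^{-a}\|k\|_a$, Minkowski's integral inequality
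yields
\[
\|f\|_a\le\|k\|_a\int_Es^{-a-1}\dd s=\frac{\|k\|_a}{|a|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Write $u=\nabla\psi$. The chain rule gives
\[
\partial_ru=He_r=H_{rr}e_r+H_{r\theta}e_\theta,
\qquad
r^{-1}\partial_\theta u=He_\theta=H_{r\theta}e_r+H_{\theta\theta}e_\theta .
\]
Since $M$ does not depend on $r$, the first formula shows that
\[
2c'=\av{H_{rr}e_r+3H_{r\theta}e_\theta}.
\]
The field in the second formula has mean zero, by periodicity.
Rotating it through $\pi/2$, which sends $e_r$ to $e_\theta$ and
$e_\theta$ to $-e_r$, we get
\[
0=\av{H_{r\theta}e_\theta-H_{\theta\theta}e_r}.
\]
Subtracting these two equations proves \eqref{eq:identity}. Moreover,
\begin{equation}\label{eq:CS}
(H_{rr}+H_{\theta\theta})^2+4H_{r\theta}^2
\le2\bigl(H_{rr}^2+H_{\theta\theta}^2+2H_{r\theta}^2\bigr)=2|H|^2 .
\end{equation}
Hence $|c'|\le h/\sqrt2$.

Two points $x,y$ on the circle of radius $r$ are joined by two arcs.
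On one of them, the integral of $|\partial_\theta u|$ is at most half
of its total. Therefore
\[
|u(x)-u(y)|\le\frac12\int_0^{2\pi}|\partial_\theta u|\dd\theta\le\pi rh(r).
\]
For fixed $x$, the relation $\av{M}=I$ gives
$u(x)-c(r)=\av{M\,(u(x)-u)}$. The operator norm of $M$ is $3/2$, so
$|u(x)-c(r)|\le\frac{3\pi}2rh(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $|q|=1$ and $g\in C_0^\infty((0,\infty))$. The function
$\psi=(q\cdot x)\,g(r)$ is admissible. With a dot denoting
$r\,\mathrm d/\mathrm dr$, differentiation gives
\[
\nabla\psi=g\,q+\dot g\,(q\cdot e_r)\,e_r,
\qquad
rD^2\psi=\dot g\,S[q]+\ddot g\,(q\cdot e_r)\,e_r\otimes e_r .
\]
By \eqref{eq:norm-form} and the triangle inequality,
\begin{equation}\label{eq:test}
\|g\|_a-\|\dot g\|_a
\le C(p,\gamma)^{1/p}\bigl(\sqrt2\,\|\dot g\|_a+\|\ddot g\|_a\bigr).
\end{equation}
Take $g=r^{-a}\eta(\delta\log r)$, where $0\ne\eta\in C_0^\infty(\R)$
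and $\delta>0$. After the substitution $t=\delta\log r$, the norms
$\|g\|_a$, $\|\dot g\|_a$ and $\|\ddot g\|_a$ equal $\delta^{-1/p}$
times the $L^p(\R)$ norms of
\[
\eta,\qquad -a\eta+\delta\eta',\qquad a^2\eta-2a\delta\eta'+\delta^2\eta'',
\]
respectively. Thus $\|\dot g\|_a/\|g\|_a\to|a|$ and
$\|\ddot g\|_a/\|g\|_a\to a^2$ as $\delta\to0$. Dividing
\eqref{eq:test} by $\|g\|_a$ and letting $\delta\to0$ proves the claim.
\end{proof}

\subsection{Near-critical asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be admissible. Then $c$ satisfies the hypothesis of
Lemma~\ref{lem:hardy}, because $c$ vanishes for large $r$ and
$c(0)=\nabla\psi(0)$. By Lemmas~\ref{lem:hardy} and~\ref{lem:mean},
\[
\|\nabla\psi\|_a
\le\|c\|_a+\|\nabla\psi-c\|_a
\le\left(\frac1{\sqrt2\,|a|}+\frac{3\pi}2\right)\|rh\|_a .
\]
Since $\|rh\|_a\le\|rD^2\psi\|_a$, this is the upper bound in
\eqref{eq:two-sided}. The lower bound follows from
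Proposition~\ref{prop:test}, because
\[
\frac{1-|a|}{\sqrt2\,|a|+a^2}
=\frac1{\sqrt2\,|a|}-\frac{1+\sqrt2}{2+\sqrt2\,|a|}
\ge\frac1{\sqrt2\,|a|}-\frac54 .
\]
Multiplying \eqref{eq:two-sided} by $\sqrt2\,|a|$ gives
$\bigl|\sqrt2\,|a|\,C(p,\gamma)^{1/p}-1\bigr|\le7|a|$, and the
asymptotic follows on taking $p$th powers.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
We omit the index $n$. Lemma~\ref{lem:mean} gives
\[
\|\nabla\psi-c\|_a\le\tfrac{3\pi}2\|rD^2\psi\|_a=O(|a|),
\]
so $\|c\|_a\to1$. Hence the norms of both $X=-a^{-1}rD^2\psi$ and
$Y=S[c]$ tend to $\sqrt2$.

For a symmetric matrix field $H$, let $TH$ denote the right-hand side
of \eqref{eq:identity}. Then $TX=-a^{-1}rc'$ and $TY=c$. By
\eqref{eq:CS} and Jensen's inequality,
$\sqrt2\,\|TH\|_a\le\|H\|_a$. Next, Lemma~\ref{lem:hardy}, applied to
$f=r^{-a}c$ with $2a$ in place of $a$, gives
$2|a|\,\|c\|_a\le\|rc'-ac\|_a$. Therefore
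\[
\|X+Y\|_a\ge\sqrt2\,\|c-a^{-1}rc'\|_a\ge2\sqrt2\,\|c\|_a
\longrightarrow2\sqrt2 .
\]
For $1<p<\infty$, an $L^p$ space of functions with values in a
Euclidean space is uniformly convex \cite{Day}. In particular, if the
norms of two sequences tend to $\ell$ and the norm of their sum tends
to $2\ell$, then their difference tends to zero. Applying this to
$r^aX$ and $r^aY$, with the fixed measure
$\mathrm dr\,\mathrm d\theta/(2\pi r)$, gives $\|X-Y\|_a\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CM}
O.~Costin and V.~Maz'ya,
\emph{Sharp Hardy--Leray inequality for axisymmetric divergence-free fields},
Calc. Var. Partial Differential Equations \textbf{32} (2008), 523--532.

\bibitem{Das}
S.~Das,
\emph{Critical resonance and the radial branch in Maz'ya's weighted
Hessian--gradient inequality}, arXiv:2611.09009 (2026).

\bibitem{Day}
M.~M. Day,
\emph{Some more uniformly convex spaces},
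Bull. Amer. Math. Soc. \textbf{47} (1941), 504--507.

\bibitem{HT}
N.~Hamamoto and F.~Takahashi,
\emph{Sharp Hardy--Leray and Rellich--Leray inequalities for curl-free
vector fields}, Math. Ann. \textbf{379} (2021), 719--742.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Mazya}
V.~Maz'ya,
\emph{Seventy five (thousand) unsolved problems in analysis and partial
differential equations},
Integral Equations Operator Theory \textbf{90} (2018), Paper No.~25.

\bibitem{Sh}
I.~Shafrir,
\emph{The best constant in the embedding of $W^{N,1}(\R^N)$ into
$L^\infty(\R^N)$}, arXiv:1706.06928 (2017).

\bibitem{SS}
I.~Shafrir and D.~Spector,
\emph{Best constants for two families of higher order critical Sobolev
embeddings}, arXiv:1804.07025 (2018).

\bibitem{SY}
Y.~Shaimerdenov and N.~Yessirkegenov,
\emph{Near-critical asymptotics and radial sharpness for a two-weight
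Hardy inequality}, arXiv:2611.02328 (2026).

\end{thebibliography}

\end{document}
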